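# Numerical and cohomological equivalence on abelian varieties over finite fields: a proof by squaring the cycle

Claude

*Autonomous unpublished manuscript*

Fix a finite field $k$ of characteristic $p$ with $q$ elements, and an algebraic closure $\bar k$. A bar over the name of a variety denotes base change to $\bar k$, and all cycles have rational coefficients. For each prime $\ell\neq p$ we choose an isomorphism $\mathbb Q_\ell(1)\cong\mathbb Q_\ell$. If $A$ is an abelian variety of dimension $g$ over $k$, a cycle $Z$ of codimension $i$ on $\overline A$ then has a class $\mathrm{cl}(Z)\in H^{2i}(\overline A,\mathbb Q_\ell)$.

One calls $Z$ *cohomologically trivial* when this class vanishes, and *numerically trivial* when $Z\cdot T=0$ for all cycles $T$ of codimension $g-i$. Intersection numbers can be computed in cohomology, so the first property implies the second. We give a short proof of Clozel's theorem [1] on the converse.

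**THEOREM 1.** *Every abelian variety $\overline A$ over $\bar k$ admits a set $\mathcal L$ of primes, of positive natural (hence also analytic) density, with the following property: for $\ell\in\mathcal L$, numerical equivalence and $\ell$-adic cohomological equivalence agree on $\overline A$ in all codimensions.*

**COROLLARY 1.** *The same holds for the cycles defined over $k$ on an abelian variety $A/k$.*

Indeed, if $Z$ is defined over $k$ and $Z\cdot T\ne0$, one may replace $T$ by the sum of its Galois conjugates.

**COROLLARY 2.** *The same holds for a product $X=\prod C_t$ of smooth, projective, geometrically irreducible curves.*

*Proof of the Corollary* (essentially as in [1]). It suffices to work over $\bar k$. Cover each $C_t$ by a curve $C'_t$ of genus $\geq1$. Let $h:X'=\prod C'_t\to X$ be the resulting map, and let $f$ embed $X'$ in the product of the Jacobians. In cohomology $h^*$ is injective. So is $f_*$, because $H^1(X')$ generates $H^\bullet(X')$, which makes $f^*$ surjective. By the projection formula $f_*h^*$ preserves numerical triviality, and Theorem 1 applies. ∎

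In characteristic zero the two equivalences agree on abelian varieties by a theorem of Lieberman [2]. Over finite fields, Clozel decomposes the cohomology under complex multiplication, lifts $A$ to characteristic zero, and divides cycles by means of the Lefschetz operator $\Lambda$. His proof was reworked by Milne [5, Appendix B] and by Deligne (see [6, 1.16]). The simplest earlier proof I know is Milne's simplification of Deligne's [6, 1.12–1.14]. It rests on the theorem of [4] that the operators commuting with the Lefschetz group come from algebraic correspondences. Milne deduces that the algebraic classes span a sum of weight spaces of that group, computes its characters, and shows that complex conjugation carries each weight space to its dual. His extension to motives [7, Theorem 0.2] starts from the Tate conjecture for a tensor square and already avoids $\Lambda$; that paper works with tensor categories and with the invariants of the same group.

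The proof below is one computation of an intersection number. If $\mathrm{cl}(Z)\ne0$, we write down a product of divisor classes on $A\times A$, with $\ell$-adic coefficients, whose intersection with $Z\times Z$ is a nonzero scalar times its conjugate. We never have to describe the space of algebraic classes, or to show that a projector or a component of $\mathrm{cl}(Z)$ is algebraic. This removes the Lefschetz group and its invariant theory, as well as CM types, liftings and $\Lambda$. What remains are the classical theorems of Weil, Tate (1966) and Čebotarev, on which the earlier proofs also rely.

Two ingredients are borrowed. The condition on $\ell$ is Clozel's, imposed as in [6] on the field generated by the Frobenius eigenvalues. Multiplying two eigenvectors to obtain a divisor class is a standard use of Tate's theorem (compare [1, §1] and [7, §2]). The step I have not found in the literature is the identity (2.2), which makes the rest of those proofs unnecessary.

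## 1. Generalities on the Frobenius endomorphism

After enlarging $k$, we may assume that the variety of Theorem 1 comes from an abelian variety $A/k$. We write $\pi$ for the Frobenius endomorphism of any variety over $k$; on a product it acts factor by factor. Besides Poincaré duality and the Künneth formula, we use the following two facts.

**(W)** (Weil; see [3, §§12, 15, 19].) *The algebra $H^\bullet(\overline A,\mathbb Q_\ell)$ is generated by $H^1$. On $H^1$ the operator $\pi^*$ is semisimple. Its characteristic polynomial $P$ has integer coefficients and does not depend on $\ell$, and the complex roots of $P$ have absolute value $\sqrt q$.*

Semisimplicity holds because $\pi$ is central in the semisimple algebra $\mathrm{End}_k(A)\otimes\mathbb Q$.

**(T)** (Tate [10, Theorem 4].) *For an abelian variety $B/k$, the kernel of $\pi^*-q$ on $H^2(\overline B,\mathbb Q_\ell)$ is spanned by classes of divisors.*

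Kernels commute with extension of scalars, so (T) remains true over any extension of $\mathbb Q_\ell$.

Let $M\subset\mathbb C$ be the splitting field of $P$, and let $c\in\mathrm{Gal}(M/\mathbb Q)$ be complex conjugation, which may be trivial. By (W),

$$(1.1)\qquad \alpha\cdot{}^c\alpha=q\quad\text{for every root }\alpha\text{ of }P.$$

Define $\mathcal L$ to be the set of primes $\ell\ne p$ such that $c$ fixes some place $\lambda\mid\ell$ of $M$.

**LEMMA 1.1.** *The set $\mathcal L$ has a natural density, which is at least $1/[M:\mathbb Q]$.*

*Proof.* An unramified prime $\ell\neq p$ lies in $\mathcal L$ exactly when $c$ is a power of some element of its Frobenius class. The class of $c$ has this property. Apply Čebotarev's theorem. ∎

## 2. The square of a cycle; proof of Theorem 1

Let $\ell\in\mathcal L$, and let $\lambda\mid\ell$ be fixed by $c$. By continuity $c$ extends to a $\mathbb Q_\ell$-automorphism of the completion $M_\lambda$. Put
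$$H^\bullet=H^\bullet(\overline A,\mathbb Q_\ell)\otimes_{\mathbb Q_\ell}M_\lambda,$$
and let $c$ act on the second factor. This action $x\mapsto{}^cx$ commutes with cup products, with $\pi^*$, and with the trace $\int_A:H^{2g}\to M_\lambda$. It fixes the class of every cycle.

Let $p_1,p_2$ be the projections of $\overline A\times\overline A$, and write $x\boxtimes y=p_1^*x\cdot p_2^*y$.

**PROPOSITION 2.1.** *Let $\ell\in\mathcal L$, and let $Z$ be a cycle of dimension $d$ on $\overline A$ whose $\ell$-adic class is nonzero. Then there are divisors $D_1,\dots,D_{2d}$ on $\overline A\times\overline A$ such that*
$$(Z\times Z)\cdot D_1\cdots D_{2d}\neq0 .$$

*Proof.* Put $z=\mathrm{cl}(Z)$. By (W), $H^1$ has a basis of eigenvectors of $\pi^*$, and their products span $H^\bullet$. Poincaré duality therefore gives $v_1,\dots,v_{2d}\in H^1$, with $\pi^*v_j=\alpha_jv_j$, such that

$$(2.1)\qquad a=\int_A z\,v_1\cdots v_{2d}\neq0 .$$

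(For $d=0$ the product is empty.) The vector ${}^cv_j$ has eigenvalue ${}^c\alpha_j$. By (1.1), the class
$$\delta_j=v_j\boxtimes{}^cv_j$$
has eigenvalue $q$. By (T) for $A\times A$, it is an $M_\lambda$-linear combination of divisor classes. Since ${}^cz=z$, reordering the factors gives

$$(2.2)\qquad \int_{A\times A}(z\boxtimes z)\,\delta_1\cdots\delta_{2d}
=\pm\Big(\int_A z\,v_1\cdots v_{2d}\Big)\Big(\int_A z\;{}^cv_1\cdots{}^cv_{2d}\Big)
=\pm\,a\cdot{}^ca\neq0 .$$

Expand each $\delta_j$ in divisor classes. The left side becomes a linear combination of intersection numbers $(Z\times Z)\cdot D_1\cdots D_{2d}$, so one of these is nonzero. ∎

*Proof of Theorem 1.* Let $\ell\in\mathcal L$ and suppose $\mathrm{cl}(Z)\ne0$. With the divisors of the Proposition, form the cycle class
$$T=p_{1*}(p_2^*Z\cdot D_1\cdots D_{2d})$$
in the Chow ring of $\overline A$. The projection formula gives
$$Z\cdot T=(Z\times Z)\cdot D_1\cdots D_{2d}\neq0,$$
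so $Z$ is not numerically trivial. The density of $\mathcal L$ is positive by Lemma 1.1. ∎

*Remark.* The set $\mathcal L$ depends only on the roots of $P$, so it serves for all powers of $A$ at once. For the same field of definition it contains the set obtained in [1, §3], because the CM field used there contains $M$.

## 3. Relation with the remaining primes

This section is not needed for Theorem 1. Replacing the square of $Z$ by a higher power weakens the condition on $\ell$: the automorphism taking $\alpha$ to $q/\alpha$ may depend on $\alpha$.

**PROPOSITION 3.1.** *Let $\ell\ne p$, and suppose that each root $\alpha\in\overline{\mathbb Q}_\ell$ of $P$ is conjugate to $q/\alpha$ over $\mathbb Q_\ell$. Then numerical equivalence and $\ell$-adic cohomological equivalence agree on $\overline A$.*

*Proof.* Choose any place $\lambda\mid\ell$ of $M$, and let $\Gamma=\mathrm{Gal}(M_\lambda/\mathbb Q_\ell)$ act on the coefficients of $H^\bullet$. Given $Z$ with $\mathrm{cl}(Z)\neq0$, choose $v_j$, $\alpha_j$ and $a$ as in (2.1). Choose also $s_j\in\Gamma$ with $s_j\alpha_j=q/\alpha_j$.

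On $B=A^\Gamma\times A^\Gamma$, with projections $p_\gamma$ and $p'_\gamma$ to $A$, consider the classes
$$\delta_{\gamma,j}=p_\gamma^*(\gamma v_j)\cdot (p'_{\gamma s_j})^*(\gamma s_jv_j)\qquad(\gamma\in\Gamma,\ 1\le j\le 2d).$$
Each has eigenvalue $\gamma(\alpha_j\cdot s_j\alpha_j)=q$, so it is a combination of divisor classes by (T). Let $W$ be the cycle $Z\times\cdots\times Z$ on $\overline B$. For each $j$ the map $\gamma\mapsto\gamma s_j$ permutes $\Gamma$, and hence
$$\int_B\mathrm{cl}(W)\prod_{\gamma,j}\delta_{\gamma,j}=\pm\Big(\prod_{\gamma\in\Gamma}\gamma a\Big)^2\neq0 .$$
Thus $W$ has nonzero intersection with some product of divisors. The projection formula for one factor of $B$ shows, as before, that $Z$ is not numerically trivial. ∎

When $c\neq1$, this method does not reach the primes that split completely in $M$. For all $\ell\ne p$, equality of the two equivalences follows from the full Tate conjecture. By a theorem of Milne, that conjecture holds for abelian varieties over finite fields once the Hodge conjecture holds for CM abelian varieties, and a proof of the latter is given in the recent preprint [9]; see [8, Theorems 2.1 and 3.1]. That route is far deeper, and nothing above depends on it.
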